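\documentclass[12pt]{article}
\title{A short proof that the half plane UIPT is recurrent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[font=sf, labelfont={sf,bf}, margin=1cm]{caption}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Res}{R_{\mathrm{eff}}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\maketitle

\begin{abstract}
  We give an elementary proof of the theorem of Angel and Ray that the half
  plane uniform infinite planar triangulation is recurrent.

  By planarity and rotation invariance, the resistance across a Boltzmann
  triangulation of an $m$-gon is at least $c/\log m$ with probability $1/4$.
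  Peeling places such triangulations in series, and recurrence follows from
  the divergence of the harmonic series.  No circle packing is used.
\end{abstract}

\section{Introduction}

The \textbf{half plane uniform infinite planar triangulation}
(\textbf{HUIPT}) is what one sees from a boundary edge of a large uniform
triangulation of a polygon, when the perimeter is large but much smaller than
the area.  Local limits of finite planar graphs were shown to be recurrent by
Benjamini and Schramm \cite{BS} when the degrees are bounded, and by
Gurel-Gurevich and Nachmias \cite{GN} when the root degree has an exponential
tail.  Other proofs are due to Lee \cite{Lee} and Benjamini \cite{Ben}.  These
results concern a uniformly chosen root, so they do not cover the HUIPT.  That
case was settled by Angel and Ray \cite{AR18}, and the purpose of this note is
to give a short proof of their theorem.

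\begin{mainthm}\label{thm:main}
  Almost surely, the HUIPT is a recurrent graph.
\end{mainthm}

The argument of \cite{AR18} cuts the map into layers, extends it to a full
plane map, bounds the volume growth of a skeleton by means of Galton--Watson
trees, and approximates the extension by finite maps.  These are then reduced
to bounded degree and circle packed, so that the lemma of \cite{BS,GN} on
supported points can be applied.  None of these steps appears below.  We rely
only on the enumeration of triangulations, the law of a peeling step, and two
textbook facts about flows, all stated in Section~\ref{sec:background}.

The closest earlier work is that of Budzinski and Leh\'ericy \cite{BL}, on the
half plane limit of general planar maps.  They bound the resistance of a
Boltzmann block by a symmetry argument, and use peeling to separate the root
from infinity by such blocks at many scales.  We follow this plan, and our
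exploration should be regarded as a variant of theirs.  Their block estimate
rests on the self-duality of their model, which triangulations do not have.
Our main observation is that for recurrence one may do without self-duality,
and compare a block with a \emph{rotated} copy of itself.

The comparison uses an inequality for crossing paths
(Lemma~\ref{lem:cross}).  This is in essence the easy half of duality for
vertex extremal length (see \cite{HS} for that notion), and an approximate
duality of the same kind was used by Biskup, Ding and Goswami \cite{BDG}.  It
costs a factor of the maximal degree.  The idea that a logarithmic loss of this
kind is affordable comes from \cite{GN}.  Our bound on the degrees
(Lemma~\ref{lem:degree}) follows the arguments of \cite{AS} and
\cite[Section~3.1]{AR18}, and we prove it in full.

\subsection{Outline of proof}

Take four consecutive boundary arcs $I_1,\dots,I_4$ of equal length in a
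Boltzmann triangulation of an $m$-gon.  A path from $I_1$ to $I_3$ must meet a
path from $I_2$ to $I_4$.  As the degrees are typically $O(\log m)$, this
forces one of the two corresponding resistances to be at least $c/\log m$.
The two have the same law, so each is this large with probability at least
$1/4$.

Now let $I_1$ be a segment of $n$ boundary vertices in the HUIPT.  We peel
repeatedly at a fixed distance to the right of $I_1$.  With probability bounded
below, some triangle jumps over $I_1$ and encloses a Boltzmann triangulation of
perimeter about $n$, which every flow from $I_1$ to infinity must cross from
$I_1$ to $I_3$.  Whether or not this happens, we stop while the explored region
still meets the rest of the map within a segment of $4n$ vertices.  The rest is
a fresh HUIPT, so we can repeat with $4n$ in place of $n$.  The scale $n=4^k$
contributes resistance $c/k$ with probability bounded below, and
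$\sum 1/k=\infty$.

\paragraph{Organization.}
Section~\ref{sec:background} lists the known facts that we need.
Section~\ref{sec:block} treats a single Boltzmann triangulation, and
Section~\ref{sec:scale} a single scale of the HUIPT.  Theorem~\ref{thm:main} is
deduced in Section~\ref{sec:recurrence}, and Section~\ref{sec:extensions}
contains two closing comments.  Throughout, $c$ and $C$ are positive absolute
constants whose values may change from line to line.

\section{Background}\label{sec:background}

\subsection{Boltzmann triangulations}\label{sec:boltzmann}

As in \cite{AR18}, triangulations may have multiple edges but no loops.  In a
triangulation $T$ of an $m$-gon we label the boundary vertices in cyclic order
by $\Z/m\Z$, and write $|T|$ for the number of internal vertices.  For $m=2$ we
include the \textbf{degenerate} triangulation, which is a single edge.  Let
$Z_m(q)=\sum_T q^{|T|}$.  For $q=s(1-2s)^2$ with $0\le s\le 1/6$ we have
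\begin{equation}\label{eq:Z}
  Z_m(q)=\big((1-6s)(m-1)+1\big)\,\frac{(2m-4)!}{(m-2)!\,m!}\,(1-2s)^{2-2m},
\end{equation}
see \cite[Section~2.1]{AR15}.  Put $Z_m=Z_m(2/27)$, corresponding to $s=1/6$.
The \textbf{Boltzmann triangulation} of the $m$-gon takes the value $T$ with
probability $(2/27)^{|T|}/Z_m$.  Its law is clearly invariant under rotation of
the labels.  From \eqref{eq:Z} we read off
\begin{equation}\label{eq:facts}
  Z_2=\frac98,\qquad
  \frac{Z_{m-1}}{Z_m}=\frac{2m}{9(2m-5)}>\frac19\quad(m\ge3),\qquad
  \E|T|=\frac{(m-1)(2m-3)}{3}.
\end{equation}
For the last of these, compute
$q\frac{d}{dq}\log Z_m(q)=\frac{2s(m-1)(2m-3)}{(1-6s)(m-1)+1}$ and let
$s\uparrow1/6$.

\subsection{Peeling}\label{sec:peeling}

To \textbf{peel} a boundary edge is to reveal the triangle containing it.  The
third vertex of this triangle is its \textbf{apex}.  Peeling a Boltzmann
triangulation either shows that it is degenerate, or leaves one piece (if the
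apex is internal) or two pieces (if the apex is on the boundary).  Since the
weights are multiplicative, given the position of the apex the pieces are
independent Boltzmann triangulations \cite[Section~2]{UIPT2}.

The HUIPT, denoted $H$, is a locally finite, one-ended triangulation whose
boundary is a doubly infinite simple path.  Its law is invariant under moving
the root along the boundary.  Peeling a given boundary edge has the following
outcomes (see \cite{AC,AR15}).
\begin{itemize}
\item With probability $2/3$ the apex is an internal vertex.  We then set
  $\xi=1$.
\item For each $m\ge2$ and each side (left or right), with probability
  $p_m=9^{1-m}Z_m$ the apex is the boundary vertex $m-1$ steps beyond the edge
  on that side.  The triangle then cuts off a triangulation of an $m$-gon,
  called a \textbf{hole}.  We then set $\xi=1-m$.
\end{itemize}
Remove the triangle and the hole, if any, keeping the edges and vertices of all
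other faces.  The \textbf{domain Markov property} states that, given the
outcome, the hole is a Boltzmann triangulation and the remaining map is an
independent HUIPT.  Thus peeling can be iterated, with i.i.d.\ outcomes.  The
variable $\xi$ is the change in the length of the boundary, and we have
\cite[Section~3]{UIPT2}
\begin{equation}\label{eq:xi}
  \E\xi=0,\qquad c\,m^{-5/2}\le p_m\le C m^{-5/2}.
\end{equation}

\subsection{Flows and resistances}\label{sec:flows}

All edges have unit resistance.  For an antisymmetric function $\theta$ on
directed edges, $\dv\theta(v)$ is its sum over the edges leaving $v$, and its
\textbf{energy} is $\sum_e\theta(e)^2$, with each edge counted once.  For
disjoint nonempty vertex sets $A,B$ in a finite connected graph $G$, we call
$\theta$ a \textbf{unit flow} from $A$ to $B$ if $\dv\theta$ vanishes outside
$A\cup B$ and sums to $1$ over $A$.  A unit flow from a finite set $A$ to
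$\infty$ in an infinite graph is defined in the same way, with $B$ empty.  The
\textbf{effective resistances} $\Res(A,B;G)$ and $\Res(A,\infty;G)$ are the
infima of the energies of such flows.  We use two standard facts
\cite[Sections~2.5 and~3.1]{LP}.
\begin{itemize}
\item[(F1)] An infinite, connected, locally finite graph $G$ is recurrent if
  $\Res(A,\infty;G)=\infty$ for some finite nonempty set $A$.
\item[(F2)] In a finite connected graph there is a random simple path $\gamma$
  from $A$ to $B$ with $\sum_e\P(e\in\gamma)^2=\Res(A,B;G)$.  (The unit current
  flow is acyclic, and is therefore an average of paths.)
\end{itemize}

\section{Resistance across a Boltzmann triangulation}\label{sec:block}

Fix $n\ge2$, and let $I_j=\{(j-1)n+1,\dots,jn\}$ for $j=1,\dots,4$.  When
$m\ge4n$ these are four disjoint arcs on the boundary of the $m$-gon.

\begin{prop}\label{prop:block}
  If $T$ is a Boltzmann triangulation of an $m$-gon with $m\ge4n$, then
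  \[
    \P\Big(\Res(I_1,I_3;T)\ge\frac{c}{\log m}\Big)\ge\frac14 .
  \]
\end{prop}

The proof combines a deterministic inequality with a bound on the maximal
degree of $T$, which we denote by $\Delta$.

\begin{lemma}\label{lem:cross}
  For every triangulation $T$ of an $m$-gon with $m\ge4n$,
  \[
    \Res(I_1,I_3;T)\,\Res(I_2,I_4;T)\ge\frac1{4\Delta^2}.
  \]
\end{lemma}

\begin{proof}
  Call the two resistances $R$ and $R'$, and let $\gamma$ and $\gamma'$ be
  independent random paths given by (F2), from $I_1$ to $I_3$ and from $I_2$ to
  $I_4$ respectively.  If $\gamma$ visits $v$ then it uses an edge at $v$, so
  by Cauchy--Schwarz
  \[
    \sum_v\P(v\in\gamma)^2
    \le\sum_v\deg(v)\sum_{e\ni v}\P(e\in\gamma)^2\le2\Delta R,
  \]
  and similarly for $\gamma'$.  The two paths lie in a disc and their endpoints
  alternate along its boundary, so they always share a vertex.  Hence
  \[
    1\le\sum_v\P(v\in\gamma)\,\P(v\in\gamma')\le2\Delta\sqrt{RR'}.\qedhere
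  \]
\end{proof}

\begin{lemma}\label{lem:degree}
  For a Boltzmann triangulation of an $m$-gon and any integer $k\ge0$, we have
  $\P(\Delta>2k)\le m^2(8/9)^k$.
\end{lemma}

\begin{proof}
  First let $v$ be a given boundary vertex, and let $f=\deg(v)-1$ be the number
  of triangles containing it.  Then $\P(f\ge2)\le8/9$ by \eqref{eq:facts}.
  Indeed, for $m=2$ we have $\P(f=0)=1/Z_2$.  For $m\ge3$, the triangulations
  with $f=1$ correspond to those of an $(m-1)$-gon by deleting $v$, and so
  $\P(f=1)=Z_{m-1}/Z_m$.

  Peel a boundary edge at $v$.  As there are no loops, the apex is not $v$, so
  $v$ lies in exactly one of the remaining pieces.  Peel again at $v$ in that
  piece.  The event $\{f\ge2\}$ is the event that both steps find a triangle.
  Given these two triangles, the other $f-2$ triangles at $v$ lie in a
  Boltzmann triangulation of some polygon with $v$ on its boundary.  By
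  induction on $k$, for all $m$ simultaneously,
  \begin{equation}\label{eq:deg}
    \P(\deg(v)>2k)=\P(f\ge2k)\le(8/9)^k .
  \end{equation}

  Next reveal all of $T$ by peeling its pieces according to some fixed rule.
  Each internal vertex is discovered exactly once, as the internal apex of a
  revealed triangle.  Given the exploration up to that step, it is a boundary
  vertex of a Boltzmann piece containing all of its edges, so \eqref{eq:deg}
  applies to it.  Summing over the steps, the expected number of internal
  vertices of degree more than $2k$ is at most $(8/9)^k\,\E|T|$.  The lemma
  follows, since $m+\E|T|\le m^2$ by \eqref{eq:facts}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:block}]
  By Lemma~\ref{lem:degree} there is $k\le C\log m$ with
  $\P(\Delta\le2k)\ge1/2$.  On this event, Lemma~\ref{lem:cross} shows that at
  least one of $\Res(I_1,I_3;T)$ and $\Res(I_2,I_4;T)$ is at least $1/(4k)$.
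  Rotating the labels by $n$ shows that these two variables have the same law.
  So each is at least $1/(4k)$ with probability at least $1/4$.
\end{proof}

\section{Peeling one scale}\label{sec:scale}

Fix $n\ge2$ and label the boundary of $H_0=H$ by $\Z$ from left to right, so
that $I_1=\{1,\dots,n\}$ is a boundary segment.  At step $t\ge1$, peel the edge
$(3n-1,3n)$ of $H_{t-1}$, and let $H_t$ be the remaining map.  Label its
boundary by $\Z$ so that the vertices to the left of the new triangle keep
their labels.  The labels to the right of the triangle are then shifted by
$\xi_t$, the value of $\xi$ at this step.  Define
\[
  Y_0=0,\qquad Y_t=(Y_{t-1}+\xi_t)^+ .
\]
Call a hole \textbf{large} if it is on the left and has perimeter at least $n$.
We stop at the first time $\tau$ at which either $Y_\tau=n$ or a large hole is
created.  Each step creates a large hole with the same positive probability, so
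$\E\tau<\infty$.  Since $\xi_t\le1$, we have $Y_t<n$ for $t<\tau$.

Let $\mathcal G$ be the event that step $\tau$ creates a large hole with
perimeter $m\in[4n,5n]$, and on $\mathcal G$ call this hole $Q$.  Its boundary
vertices are the vertices $3n-m,\dots,3n-1$ of $H_{\tau-1}$, and we read their
labels modulo $m$.  In particular the apex becomes the vertex $3n$ of $Q$ (see
Figure~\ref{fig:hole}).  Set $R=\Res(I_1,I_3;Q)$ on $\mathcal G$, and $R=0$
otherwise.

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}
    \fill[gray!15] (0,0) .. controls (1,2.6) and (6,2.6) .. (8,0) -- cycle;
    \filldraw[fill=gray!55] (0,0) .. controls (0.6,3.2) and (7,3.2) .. (8.6,0)
      -- (8,0) .. controls (6,2.6) and (1,2.6) .. (0,0);
    \draw (-1.5,0) -- (10.5,0);
    \draw[line width=3pt] (3.2,0) -- (4.6,0);
    \draw[line width=3pt] (6.6,0) -- (8,0);
    \fill (0,0) circle (3pt);
    \node[below] at (-0.3,-0.1) {$3n-m$};
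    \node[below] at (3.9,-0.1) {$I_1$};
    \node[below] at (5.6,-0.1) {$I_2$};
    \node[below] at (7.2,-0.1) {$I_3$};
    \node[below] at (8.6,-0.1) {$3n$};
    \node at (3.8,1) {$Q$};
    \node at (9.2,1.7) {$H_\tau$};
  \end{tikzpicture}
  \caption{The last step on the event $\mathcal G$, drawn in $H_{\tau-1}$.  The
    dark triangle cuts off the hole $Q$.  The arc $I_3$ of $Q$ consists of the
    right thick segment and the apex.  The hole is attached to the rest of $H$
    only through $I_3$.}
  \label{fig:hole}
\end{figure}

We show first that $Q$ and $H_\tau$ are in series, and then that $\mathcal G$
is not rare.

\begin{lemma}\label{lem:series}
  There is a segment $I'$ of $4n$ boundary vertices of $H_\tau$, determined by
  the outcomes of the steps $1,\dots,\tau$, such that
  \[
    \Res(I_1,\infty;H)\ge R+\Res(I',\infty;H_\tau).
  \]
\end{lemma}

\begin{proof}
  Say that a vertex is \textbf{touched} once it belongs to a peeled triangle.
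  A hole is separated from the remaining map by a peeled triangle.  Hence if an
  untouched vertex belongs to $H_\tau$, or to $Q$, then so do all of its edges
  in $H$.

  We claim that, as long as no large hole has been created, the boundary
  vertices with labels at most $2n$ are those of $H$, and
  \begin{equation}\label{eq:touched}
    \text{all touched vertices of $H_t$ have labels in $[2n+1,\,3n+Y_t]$.}
  \end{equation}
  Indeed, the vertices of the $t$th triangle that remain in $H_t$ have labels
  $3n-1,3n,3n+1$ if the apex is internal (and then $Y_t\ge1$), labels $3n-1,3n$
  for a hole on the right, and labels $3n-m,3n-m+1$ for a hole of perimeter
  $m<n$ on the left.  All of these are in the stated range.  Labels further left
  are unchanged, and labels further right are shifted by
  $\xi_t\le Y_t-Y_{t-1}$.  The claim follows by induction.

  In particular, on $\mathcal G$ all touched vertices of $Q$ are in $I_3$.
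  Also, there is a boundary segment $I'$ of $4n$ vertices containing every
  vertex of $H_\tau$ that is touched or belongs to the original segment $I_1$.
  If $Y_\tau=n$, take $I'=\{1,\dots,4n\}$.  Otherwise, apply \eqref{eq:touched}
  at time $\tau-1$.  All the vertices in question, except perhaps the last apex,
  then have labels in $\{1,\dots,4n-1\}$.  The last step replaces the boundary
  path from the apex to $3n$ by a single edge.  So the survivors of
  $\{1,\dots,4n-1\}$ together with the apex form a segment of at most $4n$
  vertices, which we extend to the right as needed.

  Now let $\theta$ be a unit flow from $I_1$ to $\infty$ in $H$.  On
  $\mathcal G$, restricting $\theta$ to $Q$ does not change its divergence at
  vertices of $Q$ outside $I_3$, so the restriction is a unit flow from $I_1$ to
  $I_3$.  The restriction of $\theta$ to $H_\tau$ has zero divergence outside
  $I'$.  Its total divergence is still $1$, since deleting an edge does not
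  change the total divergence, and only finitely many edges were deleted.  It is
  therefore a unit flow from $I'$ to $\infty$.  As $Q$ and $H_\tau$ have no edge
  in common, the energy of $\theta$ is at least $R+\Res(I',\infty;H_\tau)$.
\end{proof}

\begin{lemma}\label{lem:good}
  We have $\P(\mathcal G)\ge c$, uniformly in $n$.
\end{lemma}

\begin{proof}
  The outcome of step $t$ is independent of $\{\tau\ge t\}$.  So for $m\ge n$,
  the probability that we stop with a large hole of perimeter $m$ is
  $\sum_{t\ge1}\P(\tau\ge t)\,p_m=p_m\,\E\tau$.  Summing over $m$ and using
  \eqref{eq:xi},
  \begin{equation}\label{eq:wald}
    \P(\mathcal G)\ge c\,n^{-3/2}\,\E\tau,\qquad
    \P(\text{step $\tau$ creates a large hole})\le C n^{-3/2}\,\E\tau .
  \end{equation}

  To bound the probability of stopping in the other way, note that for
  $0\le y\le n$ and $x\le1$,
  \[
    \big((y+x)^+\big)^2\le y^2+2yx+\min(x^2,\,2n|x|).
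  \]
  (If $|x|\le2n$ the right side is $(y+x)^2$.  If $x<-2n$ the left side is zero
  and the right side is nonnegative.)  By \eqref{eq:xi} we have $\E\xi=0$ and
  $\E\min(\xi^2,2n|\xi|)\le C\sqrt n$.  Thus on $\{\tau\ge t\}$ the conditional
  expectation of $Y_t^2-Y_{t-1}^2$ given the past is at most $C\sqrt n$.  Since
  $Y$ is bounded up to time $\tau$, optional stopping gives
  \[
    n^2\,\P(Y_\tau=n)\le\E Y_\tau^2\le C\sqrt n\;\E\tau .
  \]
  Each of the two ways of stopping therefore has probability at most
  $Cn^{-3/2}\,\E\tau$.  One of them occurs, so $n^{-3/2}\,\E\tau\ge c$, and the
  first bound in \eqref{eq:wald} completes the proof.
\end{proof}

\section{Recurrence via blocks in series}\label{sec:recurrence}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let
  \[
    u_n=\E\exp\big(-\Res(I,\infty;H)\big)\in[0,1],
  \]
  where $I$ is a given segment of $n$ boundary vertices and $e^{-\infty}=0$.  By
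  translation invariance the position of $I$ is irrelevant.

  Run the exploration of Section~\ref{sec:scale}, and condition on $\tau$ and on
  the outcomes of the steps $1,\dots,\tau$.  This determines $\mathcal G$, the
  perimeters of the holes, and the position of $I'$.  By the domain Markov
  property, the holes are then Boltzmann triangulations and $H_\tau$ is a HUIPT
  independent of them.  This has two consequences.  First,
  Lemma~\ref{lem:series} yields $u_n\le\E[e^{-R}]\,u_{4n}$.  Second,
  Proposition~\ref{prop:block} and Lemma~\ref{lem:good} yield
  \[
    \P\Big(R\ge\frac{c}{\log(5n)}\Big)\ge\frac{\P(\mathcal G)}4\ge c .
  \]
  Together these show that for all $n\ge2$,
  \[
    u_n\le\Big(1-\frac{c}{\log n}\Big)\,u_{4n}.
  \]
  Applying this with $n=4,4^2,4^3,\dots$ we find
  \[
    u_4\le\prod_{k\ge1}\Big(1-\frac{c}{k\log4}\Big)=0 .
  \]
  Hence a segment of four boundary vertices almost surely has infinite
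  resistance to infinity, and $H$ is recurrent by (F1).
\end{proof}

\section{Extensions}\label{sec:extensions}

The following comments are not needed above, and are not claimed as results.

\paragraph{Growth of the resistance.}
The first $k$ scales contribute a lower bound of order $\log k$.  Together with
a bound on the diameter of the explored region, this should give resistance at
least $c\log\log r$ to graph distance $r$, while the true order is believed to
be $\log r$.  Our loss comes from the factor $\Delta$ in Lemma~\ref{lem:cross}.
In \cite{BL} it is avoided by exact duality.

\paragraph{Larger faces.}
Lemma~\ref{lem:cross} holds for any planar map with a simple boundary, and
Boltzmann laws are always rotation invariant.  We therefore expect the argument
to apply to other critical half plane maps, such as quadrangulations.  One
would need an analogue of Lemma~\ref{lem:degree}, and would have to allow for
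peeling steps that create several holes.

\end{document}
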